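\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage{enumerate}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bW}{\mathsf{W}}
\newcommand{\bE}{\mathsf{E}}
\DeclareMathOperator{\eu}{eu}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hilb}{Hilb}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{Vertex Operators, Grassmannians, and Wronskians}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Carlsson used flag varieties to define operators on the equivariant cohomology of
large Grassmannians, and proved that they are the vertex operators of the free fermion.
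We give a short proof. In the fixed-point basis, the matrix elements of these operators
are Vandermonde determinants, so the operator of charge $a$ is a product of $|a|$
consecutive derivatives of one fermionic field. Locality, bosonization, and the
commutation relations with the Virasoro algebra then follow from the Leibniz rule and
the vanishing of the square of a fermion. We also recover the comparison with the
Carlsson--Okounkov operator on the Hilbert scheme of points in the plane.
\end{abstract}

\section{Introduction}

The Fock space of a charged free fermion has a basis of semi-infinite wedges
\begin{equation}
\label{wedge}
e_{\mu,m}=e_{m+\mu_1}\wedge e_{m+\mu_2-1}\wedge e_{m+\mu_3-2}\wedge\cdots,
\end{equation}
indexed by a partition $\mu$ and a charge $m\in\Z$. Wedging and contracting with the
vectors $e_j$ define two fields $\psi(z)$ and $\psi^*(z)$. Quadratic expressions in
them give a Heisenberg algebra and a Virasoro algebra, and the boson-fermion
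correspondence recovers the two fields as exponentials in the Heisenberg generators
\cite{K,FB}.

Nakajima \cite{Nak} and Grojnowski \cite{Groj} found Heisenberg algebras acting on the
cohomology of Hilbert schemes of points on surfaces. In that setting, Carlsson and
Okounkov \cite{CO} obtained the exponentials from Euler classes of $\Ext$ bundles, and
Licata and Savage \cite{LS} gave a related construction of the boson-fermion
correspondence on moduli spaces of framed sheaves. Carlsson \cite{C} then showed that
Grassmannians are enough. He attached a field $Y(a,f,z)$ to each integer $a$ and
symmetric polynomial $f$ by integrating over two-step flag varieties, and proved that
these fields are mutually local. His main theorem says that the fields
$Y(a,z)=Y(a,1,z)$ satisfy the bosonization formula, are primary for the Virasoro algebra,
and belong to a vertex algebra isomorphic to the free fermion.

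The proof in \cite{C} studies commutators on finite Grassmannians through a recursion
for localization sums, passes to a limit of formal distributions, and evaluates further
localization sums on projective spaces. We know two other routes to the bosonization
formula, both through a product formula in arm and leg lengths for the matrix elements.
One is to specialize the theorem of \cite{CO}, whose proof uses Nakajima's operators,
Jack polynomials, and an induction on $\mathbb{P}^1\times\mathbb{P}^1$. The other is the
calculation of Gavrylenko and Marshakov \cite[Section 2]{GM}. Starting from the
boson-fermion correspondence, they apply Wick's theorem, sum four two-point functions,
evaluate a Cauchy determinant, and compare the result, up to sign, with the product
formula. Neither route treats general $f$.

Our proof rests on the observation that the matrix element of $Y(a,z)$ between two fixed
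subspaces $U\subset V$ is the Vandermonde determinant of the weights of $V/U$, up to an
explicit normalization (Lemma~\ref{vandermonde}). For $a>0$, this says that
\begin{equation}
\label{introwronskian}
Y(a,z)=\frac{\partial^{a-1}\psi(z)}{(a-1)!}\cdots\frac{\partial\psi(z)}{1!}\,\psi(z).
\end{equation}
For $a<0$ one uses $\psi^*$, and $f$ only inserts a differential operator. The Heisenberg
and Virasoro generators act triangularly on the factors of \eqref{introwronskian}. Since
the factors anticommute, only the diagonal terms survive, and each commutator is found by
adding up $|a|$ numbers. No limit is taken and no localization sum is evaluated.

Theorems \ref{locality}, \ref{main} and \ref{hilb} below are the three theorems of \cite{C},
with the same numbering, for all $a$ and $f$. The main one is Theorem~\ref{main}.
From \cite{C} we take only the definitions. Beyond basic facts about the spaces involved,
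we quote Frobenius's formula for the product of hook lengths and, for the statement about
vertex algebras, the reconstruction theorem, which \cite{C} also uses. The boson-fermion
correspondence is proved along the way.

\subsection{Acknowledgments}
Several ideas used here are due to others. The right side of \eqref{introwronskian} is the
classical expression for the field of a charged vacuum, and it is standard to recognize an
exponential field by its Heisenberg commutators \cite[Chapter 5]{K}. Flag correspondences
between finite Grassmannians are known to generate exterior and Clifford algebras: see
Kontsevich and Soibelman \cite{KS} for the underlying Hall algebra, Xiao \cite{X} for its
action, and Korff and Vasilev \cite{KV} for the equivariant case. Lemma~\ref{vandermonde}
is a fixed-point counterpart of this fact. Our contribution is to see that Carlsson's
normalization turns it into \eqref{introwronskian}, and to derive his theorems from there.
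The comparison of characters in Section~\ref{hilbsection} is a finite version of the one
in \cite{C}.

\section{Grassmannians}

Let a one-dimensional torus $T$, with equivariant parameter $t$, act on
$x^M\C[[x]]/(x^N)$ so that $x^j$ has weight $-j$. The set of weights is the interval
\[I=\{1-N,\dots,-M\}.\]
Let $\cG_m^{M,N}$ be the Grassmannian of subspaces of dimension $m+N$. We identify a fixed
subspace with its set of weights $U\subset I$, and write $U^\perp=I\setminus U$. The fixed
points are
\[U_{\mu,m}=\{m+\mu_i-i+1 \mid 1\leq i\leq m+N\},\]
where $-M$ and $N$ are always taken large compared with the partitions and charges at hand.
We write $\eu$ for the Euler class, and set
\[\eu(U,W)=\eu\Hom(U,W)=\prod_{u\in U,\ w\in W}(w-u)t.\]

Let $\cV_m$ be the direct limit, as $-M,N\to\infty$, of the duals of the spaces
$H^*_T(\cG_m^{M,N})\otimes_{\C[t]}\C(t)$, and let $\cV=\bigoplus_m\cV_m$. By localization,
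$\cV$ has a basis $v_{\mu,m}$ given by restriction to the points $U_{\mu,m}$. This basis is
orthogonal for the normalized Poincar\'e pairing of \cite{C}, and
\begin{equation}
\label{form}
(v_{\mu,m},v_{\mu,m})=(-1)^{|\mu|}t^{2|\mu|}H_\mu^2,
\end{equation}
where $H_\mu$ is the product of the hook lengths of $\mu$. (This is also the case $m=n$
of Lemma~\ref{vandermonde}.) We identify $\cV$ with the Fock space over $\C(t)$ by matching
\[e_{\mu,m}=(-t)^{-|\mu|}H_\mu^{-1}v_{\mu,m}\]
with \eqref{wedge}. This differs from the basis in \cite{C} by the sign $(-1)^{|\mu|}$,
which affects none of the theorems. Let $\langle\ ,\ \rangle$ be the bilinear form for which
the $e_{\mu,m}$ are orthonormal. For any operator $A$,
\begin{equation}
\label{twoforms}
(Av_{\mu,m},v_{\nu,n})=(-1)^{|\mu|}t^{|\mu|+|\nu|}H_\mu H_\nu\,
\langle Ae_{\mu,m},e_{\nu,n}\rangle .
\end{equation}

Let $\psi_j$ be the operator $e_j\wedge$, let $\psi_j^*$ be its transpose for
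$\langle\ ,\ \rangle$, and put
\[\psi(z)=\sum_j\psi_jz^{j-1},\qquad \psi^*(z)=\sum_j\psi^*_jz^{-j}.\]
The $\psi_j$ anticommute with each other, as do the $\psi_j^*$, and
$\psi_i\psi_j^*+\psi_j^*\psi_i=\delta_{ij}$. Hence
\begin{equation}
\label{clifford}
\psi(z)\psi^*(w)+\psi^*(w)\psi(z)=\sum_j z^{j-1}w^{-j},
\end{equation}
a series which is annihilated by $z-w$.

\section{Vertex Operators}

We first recall the definition of $Y(a,f,z)$. For $m\leq n$, pair a class on
$\cG_m^{M,N}$ with a class on $\cG_n^{M,N}$ by integrating their product against
\[\ch(\det V/U)\,c_f(V/U)\]
over the variety of flags $U\subset V$. Here $c_f$ is the symmetric polynomial $f$ in the
Chern roots, and $z=e^t$ is treated as an independent variable. At a fixed flag, the tangent
space to the flag variety is the sum of those of the two Grassmannians, minus
$\Hom(U,V^\perp)$. So the dual pairing of two fixed points $U\subset V$ is
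\[\eu(U,V^\perp)\,f(tD)\,z^{\Sigma D},\qquad D=V\setminus U,\]
where $\Sigma D$ is the sum of the elements of $D$, and $f(tD)$ is $f$ evaluated at the $td$
for $d\in D$. It is zero if $U\not\subset V$.

Now write
\[U=U_{\mu,m},\quad V=U_{\nu,n},\quad U_0=U_{\emptyset,m},\quad V_0=U_{\emptyset,n}.\]
The normalized pairing is
$(v_{\mu,m},v_{\nu,n})_{f,z}=P(\mu,m;\nu,n)f(tD)z^{\Sigma D}$, where
\begin{equation}
\label{P}
P(\mu,m;\nu,n)=c_\mu\,c'_\nu\,\frac{\eu(U,V^\perp)}{\eu(U_0,V_0^\perp)},
\end{equation}
\[c_\mu=\prod_{(i,j)\in\mu}(-M-m+i-j)t,\qquad c'_\nu=\prod_{(i,j)\in\nu}(N+n-i+j)t.\]
Note that $P$ vanishes when $U\not\subset V$. The field $Y(a,f,z)$ takes $\cV_m$ to
$\cV_n((z))$ with $n=m+a$, and is defined for $u\in\cV_m$ and $v\in\cV_n$ by
\begin{align*}
(Y(a,f,z)u,v)&=z^{-a(a+1)/2}(u,v)_{f,z} && (a\geq0),\\
(Y(a,f,-z)u,v)&=(-1)^{ma}z^{-a(a+1)/2}(v,u)_{f,z^{-1}} && (a<0).
\end{align*}
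In both cases the exponent of $z$ on basis vectors is $|\nu|-|\mu|+am$. Therefore
\begin{multline}
\label{Y}
(Y(a,f,z)v_{\mu,m},v_{\nu,n})\\
=z^{|\nu|-|\mu|+am}f(tD)\cdot
\begin{cases}P(\mu,m;\nu,n)&a\geq0,\\
(-1)^{|\mu|+|\nu|}P(\nu,n;\mu,m)&a<0,\end{cases}
\end{multline}
with $D=U\setminus V$ in the second case.

For a finite set $S$ of integers, let $\Delta(S)$ be the product of $s-s'$ over the pairs
$s>s'$ in $S$. Let $\Delta_r=\prod_{j<r}j!$ be its value on $r$ consecutive integers.

\begin{lemma}
\label{vandermonde}
If $U\subset V$ and $D=V\setminus U=\{d_1>\dots>d_r\}$, then
\[P(\mu,m;\nu,n)=(-1)^{|\mu|}t^{|\mu|+|\nu|}H_\mu H_\nu\,\frac{\Delta(D)}{\Delta_r}\,
\langle\psi_{d_1}\cdots\psi_{d_r}e_{\mu,m},e_{\nu,n}\rangle.\]
In particular, $P$ does not depend on $M$ and $N$.
\end{lemma}

\begin{proof}
The power of $t$ is clear, so set $t=1$. For $S\subset I$, put
\[p(S)=\prod_{s\in S}(s+N-1)!,\qquad q(S)=\prod_{s\in S}(-M-s)!.\]
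The product of $|w-u|$ over $u\in U$ and $w\in I\setminus\{u\}$ is $p(U)q(U)$, and the
factors with $w\in V$ contribute $\Delta(U)\Delta(V)/\Delta(D)$. Thus
\[|\eu(U,V^\perp)|=\frac{p(U)q(U)\Delta(D)}{\Delta(U)\Delta(V)}.\]
Multiplying along rows gives $c_\mu=q(U_0)/q(U)$ and $c'_\nu=p(V)/p(V_0)$. Frobenius's
formula \cite[I.1, Example 1]{Mac} states that
$H_\mu=\prod_i l_i!/\prod_{i<j}(l_i-l_j)$, where $l_i=\mu_i+k-i$ for $1\leq i\leq k$ and
$k\geq\ell(\mu)$. In our notation, $H_\mu=p(U)/\Delta(U)$ and $H_\nu=p(V)/\Delta(V)$. Hence
\[c_\mu c'_\nu\,|\eu(U,V^\perp)|=H_\mu H_\nu\,\Delta(D)\,\frac{q(U_0)}{p(V_0)}.\]
Dividing by the same identity for $\mu=\nu=\emptyset$ proves the lemma up to sign.

The only negative factors in \eqref{P} come from pairs $u>w$ with $u\in U$ and $w\notin V$.
There are $|\mu|$ pairs $u>w$ with $u\in U$ and $w\notin U$. If $\kappa$ of them have
$w\in D$, then $P$ has sign $(-1)^{|\mu|-\kappa}$, while
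$\psi_{d_1}\cdots\psi_{d_r}e_{\mu,m}=(-1)^\kappa e_{\nu,n}$.
\end{proof}

To treat both signs of $a$ at once, put $r=|a|$, and define $\phi(z)=\sum_k\phi_kz^k$ and a
symmetric polynomial $\tilde f(k_1,\dots,k_r)$ by
\begin{align*}
\phi&=\psi, & \phi_k&=\psi_{k+1}, & \tilde f&=f(t(k_1+1),\dots,t(k_r+1)) && (a\geq0),\\
\phi&=\psi^*, & \phi_k&=\psi^*_{-k}, & \tilde f&=f(-tk_1,\dots,-tk_r) && (a<0).
\end{align*}
A given vector $u$ is killed by $\phi_k$ for all $k\ll0$. Since the $\phi_k$ anticommute, the
exponents of all the variables in $\phi(z_1)\cdots\phi(z_r)u$ are bounded below. We may
therefore differentiate this product and set all $z_i$ equal to $z$, and the Leibniz rule
holds for the result. Write $\partial_i=\partial/\partial z_i$,
$\partial^{(j)}=\partial^j/j!$, and $\phi^{(j)}=\partial^{(j)}\phi$.

\begin{lemma}
\label{wronskian}
For all $a$ and $f$,
\[Y(a,f,z)=\partial_1^{(r-1)}\partial_2^{(r-2)}\cdots\partial_r^{(0)}\,
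\tilde f(z_1\partial_1,\dots,z_r\partial_r)\,\phi(z_1)\cdots\phi(z_r)\Big|_{z_i=z}.\]
In particular, $Y(1,z)=\psi(z)$, $Y(-1,z)=\psi^*(z)$, and
\begin{equation}
\label{W}
Y(a,z)=\phi^{(r-1)}(z)\cdots\phi^{(1)}(z)\,\phi^{(0)}(z).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{twoforms}, \eqref{Y} and Lemma~\ref{vandermonde},
\begin{equation}
\label{modes}
Y(a,f,z)=\sum_{k_1>\dots>k_r}\frac{\prod_{i<j}(k_i-k_j)}{\Delta_r}\,\tilde f(k)\,
z^{k_1+\dots+k_r-r(r-1)/2}\,\phi_{k_1}\cdots\phi_{k_r}.
\end{equation}
For $a<0$ we used that the transpose of $\psi_{d_1}\cdots\psi_{d_r}$ is
$\psi^*_{d_r}\cdots\psi^*_{d_1}$. The right side of the lemma is the same sum, taken over all
$k\in\Z^r$, with $\prod_i\binom{k_i}{r-i}$ in place of the fraction. Putting the $\phi_{k_i}$
in decreasing order replaces this product by $\det\binom{k_i}{r-j}$, which equals the
fraction by Vandermonde's formula.
\end{proof}

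\section{Locality}

Write $\{Y(a,f,z),Y(b,g,w)\}$ for the supercommutator, in which $Y(a,f,z)$ has the parity
of $a$.

\begin{thm}
\label{locality}
The supercommutator $\{Y(a,f,z),Y(b,g,w)\}$ is zero when $ab\geq0$. When $ab<0$, it is
annihilated by $(z-w)^K$ for some $K>0$.
\end{thm}

\begin{proof}
Let $A=\phi(z_1)\cdots\phi(z_r)$ and $B=\phi'(w_1)\cdots\phi'(w_s)$ be the products which
Lemma~\ref{wronskian} attaches to $a$ and $b$, and let $C=AB-(-1)^{rs}BA$. The supercommutator
is obtained from $C$ by applying a differential operator $\mathcal{D}$ with polynomial
coefficients, of order $\ell$ say, and then setting $z_i=z$, $w_j=w$. The substitution is
legitimate in each of the two terms: when $AB$ is applied to a vector, the exponents of the
$w_j$ are bounded below, and for each monomial in the $w_j$ so are those of the $z_i$. The
same holds for $BA$ with the roles exchanged.

If $ab\geq0$, then $C=0$. Otherwise $R=\prod_{i,j}(z_i-w_j)$ annihilates $C$, by
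\eqref{clifford}. If $R^k$ annihilates a series, then $R^{k+1}$ annihilates its first
derivatives. So $R^{\ell+1}\mathcal{D}C=0$, and we may take $K=rs(\ell+1)$.
\end{proof}

\section{Bosonization and the Virasoro Algebra}

Let ${:}\psi_i\psi_j^*{:}$ mean $-\psi_j^*\psi_i$ if $i=j\leq0$, and $\psi_i\psi_j^*$
otherwise. Define
\[\alpha_n=\sum_k{:}\psi_k\psi^*_{k+n}{:},\qquad L_n=\sum_k(k-1)\,{:}\psi_k\psi^*_{k+n}{:}.\]
Then $\alpha_0$ acts on $\cV_m$ by $m$, and $\alpha_{-n}$ is the transpose of $\alpha_n$.
The Clifford relations give
\begin{equation}
\label{basic}
[\alpha_n,\phi(z)]=\sigma z^n\phi(z),\qquad
[L_n,\phi(z)]=\left(z^{n+1}\partial+h(n+1)z^n\right)\phi(z),
\end{equation}
with $(\sigma,h)=(1,0)$ for $\phi=\psi$, and $(\sigma,h)=(-1,1)$ for $\phi=\psi^*$.

We recall why the usual commutation relations hold. Up to scale, $\Omega=e_{\emptyset,0}$ is
the only vector killed by all $\psi_j$ with $j\leq0$ and all $\psi_j^*$ with $j>0$, and it
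generates $\cV$. So an operator commuting with $\psi(z)$ and $\psi^*(z)$ is a scalar. By
\eqref{basic} and the Jacobi identity, this applies to $[\alpha_i,\alpha_j]$ and to
$[L_i,L_j]-(i-j)L_{i+j}$. Both scalars vanish unless $i+j=0$, since the operators lower
$|\mu|$ by $i+j$. For $i=-j>0$, evaluating on $\Omega$ gives $\sum_{k=1}^i1$ and
$\sum_{k=1}^i(k-1)(k-i-1)$. Thus
\begin{equation}
\label{heisvir}
[\alpha_i,\alpha_j]=i\delta_{i,-j},\qquad
[L_i,L_j]=(i-j)L_{i+j}-\frac{i^3-i}{6}\delta_{i,-j}.
\end{equation}

We have corrected two indices in \cite{C}, which prints $z^{-j-1}$ in the expansion of
$\psi(z)$, and $k$ in place of $k-1$ in $L_n$. The first change is needed for $\psi_j$ to be
wedging with $e_j$. The second is forced by part (2) below, which for $a=\pm1$ determines
$L_n$ up to an additive constant.

\begin{thm}
\label{main}
Let $Q$ be the operator $v_{\mu,m}\mapsto v_{\mu,m+1}$. For all integers $a$ and $n$:
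\begin{enumerate}[(1)]
\item $\displaystyle Y(a,z)=Q^az^{a\alpha_0}
\exp\Big(a\sum_{k>0}\frac{\alpha_{-k}z^k}{k}\Big)
\exp\Big(-a\sum_{k>0}\frac{\alpha_kz^{-k}}{k}\Big)$.
\item $\displaystyle [L_n,Y(a,z)]=\Big(z^{n+1}\partial+\frac{a(a-1)}{2}(n+1)z^n\Big)Y(a,z)$.
\item $\cV$ is a conformal vertex superalgebra with Virasoro generators $L_n$, in which
$Y(a,z)$ is the field of $e_{\emptyset,a}$. It is isomorphic to the free fermionic vertex
superalgebra, and (1) is the boson-fermion correspondence.
\end{enumerate}
\end{thm}

\begin{proof}
Differentiating \eqref{basic} $j$ times gives
\[[\alpha_n,\phi^{(j)}]\equiv\sigma z^n\phi^{(j)},\qquad
[L_n,\phi^{(j)}]\equiv\left(z^{n+1}\partial+(j+h)(n+1)z^n\right)\phi^{(j)},\]
modulo combinations of the $\phi^{(i)}$ with $i<j$, with coefficients in $\C[z^{\pm1}]$. Apply
the Leibniz rule to \eqref{W}. Each omitted term produces a product in which some $\phi^{(i)}$
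occurs twice, and such a product is zero. Since $\sigma r=a$ and
$\sum_{j=0}^{r-1}(j+h)=a(a-1)/2$, we obtain (2), together with
\begin{equation}
\label{heisY}
[\alpha_n,Y(a,z)]=az^nY(a,z).
\end{equation}

Let $X$ be the difference of the two sides of (1). The right side of (1) satisfies
\eqref{heisY} for $n\neq0$, by \eqref{heisvir} and because $Q$ commutes with these $\alpha_n$.
Both sides have matrix element $z^{am}$ from $e_{\emptyset,m}$ to $e_{\emptyset,m+a}$. Hence
$\langle Xe_{\emptyset,m},e_{\emptyset,m+a}\rangle=0$, and
\begin{equation}
\label{move}
\langle Xu,\alpha_{-n}u'\rangle=\langle X\alpha_nu,u'\rangle+az^n\langle Xu,u'\rangle
\qquad(n\neq0).
\end{equation}
The $\alpha_n$ with $n>0$ kill $e_{\emptyset,m}$. So by \eqref{heisvir}, the vectors
$\alpha_{-\lambda_1}\alpha_{-\lambda_2}\cdots e_{\emptyset,m}$, for partitions $\lambda$, are
orthogonal with nonzero norms. Counting dimensions in each degree, they form a basis of
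$\cV_m$. Now \eqref{move} with $n<0$ and $u'=e_{\emptyset,m+a}$ shows by induction that
$\langle Xu,e_{\emptyset,m+a}\rangle=0$ for all $u\in\cV_m$. Then \eqref{move} with $n>0$ shows
that $X=0$. This proves (1).

For (3) we use the reconstruction theorem \cite[Theorem 4.5]{K}, in the following form.
Suppose a superspace has an even vector $\Omega$, an even operator $\mathsf{T}$ killing
$\Omega$, and mutually local fields $A^i(z)=\sum_kA^i_kz^k$, each even or odd, with
$[\mathsf{T},A^i(z)]=\partial A^i(z)$ and $A^i_k\Omega=0$ for $k<0$. Suppose also that the
$A^i_0\Omega$ are independent, and that the vectors $A^{i_1}_{k_1}\cdots A^{i_s}_{k_s}\Omega$
with all $k_j\geq0$ span. Then there is a unique vertex superalgebra structure, with vacuum
$\Omega$ and translation operator $\mathsf{T}$, in which such a vector has the field
${:}\partial^{(k_1)}A^{i_1}(z)\cdots\partial^{(k_s)}A^{i_s}(z){:}$.

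We have $L_{-1}\Omega=0$, so by \eqref{clifford} and \eqref{basic} the hypotheses hold for
$\mathsf{T}=L_{-1}$ and the fields $Y(1,z)=\psi(z)$ and $Y(-1,z)=\psi^*(z)$. The structure
which these two fields generate on the Fock space is, by definition, the free fermionic vertex
superalgebra. The vector $\psi_2\psi_0^*\Omega$ has the field
${:}\partial\psi(z)\psi^*(z){:}=\sum_nL_nz^{-n-2}$. Since $L_0$ is diagonal,
\eqref{heisvir} shows that this is a conformal vector, of central charge $-2$. Normal ordering
has no effect on anticommuting fields, so \eqref{W} is the field of
$\phi_{r-1}\cdots\phi_0\Omega=e_{\emptyset,a}$. Thus (1) expresses the fields of the charged
vacua in terms of the boson ${:}\psi(z)\psi^*(z){:}=\sum_n\alpha_nz^{-n-1}$, which is the
boson-fermion correspondence.
\end{proof}

Carlsson asks whether the remaining fields $Y(a,f,z)$ can be included in the vertex algebra.
They can if polynomial coefficients in $z$ are allowed. The antisymmetric polynomial
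$\tilde f(k)\prod_{i<j}(k_i-k_j)$ in \eqref{modes} is a linear combination of determinants
$\det\binom{k_i}{l_j}$ with $l_1>\dots>l_r\geq0$. So $Y(a,f,z)$ is a $\C(t)[z]$-linear
combination of the fields $\phi^{(l_1)}(z)\cdots\phi^{(l_r)}(z)$.

\section{The Hilbert Scheme}
\label{hilbsection}

Let $T$ act on $\C^2$ so that the coordinate functions $x$ and $y$ have characters
$\zeta^{-1}$ and $\zeta$. The fixed points of $\bigsqcup_k\Hilb_k\C^2$ are the ideals
$I_\mu=(x^{\mu_1},x^{\mu_2}y,\dots)$. They give a basis $u_\mu$ of the dual $\cU$ of the
localized equivariant cohomology. Put $\cO_\mu=\cO/I_\mu$ and $\chi=\sum_i(-1)^i\Ext^i$. The
$\Ext$ class of \cite{CO} has fiber
\[\bE_{\mu,\nu}=\chi(\cO_\mu,\cO)+\chi(\cO,\cO_\nu)-\chi(\cO_\mu,\cO_\nu)\]
at $(I_\mu,I_\nu)$, and $\bE_{\mu,\mu}$ is the tangent space at $I_\mu$. This fiber is an
actual representation: $\Hom(\cO_\mu,\cO_\nu)$ injects into $\Hom(\cO,\cO_\nu)$, and
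$\chi(\cO_\mu,\cO)=\Ext^2(\cO_\mu,\cO)$ surjects onto $\Ext^2(\cO_\mu,\cO_\nu)$, so both
negative terms cancel. For the trivial line bundle $\cL$ with character $\zeta^a$, the inner
product and the Carlsson--Okounkov operator are given by
\[(u_\mu,u_\nu)=\delta_{\mu\nu}\eu(\bE_{\mu,\mu}),\qquad
(\bW(\cL,z)u_\mu,u_\nu)=z^{|\nu|-|\mu|}\eu(\zeta^a\bE_{\mu,\nu}).\]
Define $\varphi_m:\cU\to\cV_m$ by $\varphi_m(u_\mu)=v_{\mu^t,m}$, where $\mu^t$ is the transpose.

\begin{thm}
\label{hilb}
Each $\varphi_m$ is an isometry. If $\cL$ has character $\zeta^a$ and $n=m+a$, then
\[\bW(\cL,z)=z^{-ma}\varphi_n^{-1}\,Y(a,z)\,\varphi_m.\]
\end{thm}

\begin{proof}
We identify representations with their characters, and write a bar for
$\zeta\mapsto\zeta^{-1}$. The character of $\cO_{\mu^t}$ is
$B_\mu=\sum_{(i,j)\in\mu}\zeta^{j-i}$. The Koszul resolution of the origin gives
\begin{equation}
\label{E}
\bE_{\mu^t,\nu^t}=\overline{B_\mu}+B_\nu-(1-\zeta)(1-\zeta^{-1})\overline{B_\mu}B_\nu .
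\end{equation}
Suppose $a\geq0$. With $U,V,U_0,V_0$ as in \eqref{P}, summing geometric series gives
\begin{align*}
\overline{U}&=\overline{U_0}+\zeta^{-m}(\zeta^{-1}-1)\overline{B_\mu}, &
(1-\zeta)\overline{U_0}&=\zeta^{-m}-\zeta^N,\\
V^\perp&=V_0^\perp+\zeta^n(1-\zeta)B_\nu, &
(\zeta^{-1}-1)V_0^\perp&=\zeta^n-\zeta^{-M}.
\end{align*}
Multiplying out $\overline{U}V^\perp$, we find
\[\zeta^a\bE_{\mu^t,\nu^t}+\overline{U_0}V_0^\perp
=\overline{U}V^\perp+\zeta^{-M-m}\overline{B_\mu}+\zeta^{N+n}B_\nu.\]
Every summand is a representation, and the last two have Euler classes $c_\mu$ and $c'_\nu$.
Therefore $\eu(\zeta^a\bE_{\mu^t,\nu^t})=P(\mu,m;\nu,n)$.

If $a<0$, then \eqref{E} shows that $\zeta^a\bE_{\mu^t,\nu^t}$ is dual to
$\zeta^{-a}\bE_{\nu^t,\mu^t}$ and has dimension $|\mu|+|\nu|$. So its Euler class is
$(-1)^{|\mu|+|\nu|}P(\nu,n;\mu,m)$. In both cases, \eqref{Y} becomes
\[(Y(a,z)v_{\mu,m},v_{\nu,n})=z^{ma}(\bW(\cL,z)u_{\mu^t},u_{\nu^t}).\]
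The case $a=0$, $\mu=\nu$ shows that $\varphi_m$ is an isometry, and the formula follows.
\end{proof}

Finally, Theorems \ref{main} and \ref{hilb} identify $\varphi_0\bW(\cL,z)\varphi_0^{-1}$ with
the product of the two exponentials in Theorem~\ref{main}(1). The matrix elements of both are
polynomials in $a$. So this identity holds for every complex $a$, which is the generality
considered in \cite{GM}.

\begin{thebibliography}{99}

\bibitem{C} E.~Carlsson, \emph{Vertex operators, Grassmannians, and Hilbert schemes},
Comm. Math. Phys. 300 (2010); arXiv:0910.5528.

\bibitem{CO} E.~Carlsson and A.~Okounkov, \emph{Exts and vertex operators},
Duke Math. J. 161 (2012), 1797--1815.

\bibitem{FB} E.~Frenkel and D.~Ben-Zvi, \emph{Vertex algebras and algebraic curves},
2nd ed., Amer. Math. Soc., 2004.

\bibitem{GM} P.~Gavrylenko and A.~Marshakov, \emph{Free fermions, W-algebras and
isomonodromic deformations}, arXiv:1605.04554.

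\bibitem{Groj} I.~Grojnowski, \emph{Instantons and affine algebras I: the Hilbert scheme and
vertex operators}, Math. Res. Lett. 3 (1996), 275--291.

\bibitem{K} V.~Kac, \emph{Vertex algebras for beginners}, 2nd ed., Amer. Math. Soc., 1998.

\bibitem{KS} M.~Kontsevich and Y.~Soibelman, \emph{Cohomological Hall algebra, exponential
Hodge structures and motivic Donaldson--Thomas invariants}, arXiv:1006.2706.

\bibitem{KV} C.~Korff and M.~Vasilev, \emph{Equivariant quantum cohomology of Grassmannians
via the Clifford algebra}, arXiv:2606.06352.

\bibitem{LS} A.~Licata and A.~Savage, \emph{Vertex operators and the geometry of moduli spaces
of framed torsion-free sheaves}, arXiv:0809.4010.

\bibitem{Mac} I.~G.~Macdonald, \emph{Symmetric functions and Hall polynomials}, 2nd ed.,
Oxford Univ. Press, 1995.

\bibitem{Nak} H.~Nakajima, \emph{Heisenberg algebra and Hilbert schemes of points on projective
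surfaces}, Ann. of Math. 145 (1997), 379--388.

\bibitem{X} X.~Xiao, \emph{The double of representations of Cohomological Hall Algebra for
$A_1$-quiver}, arXiv:1407.7593.

\end{thebibliography}

\end{document}
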